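# A short proof of the Lärkäng–Ruppenthal estimates for Koppelman operators on affine cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lärkäng and Ruppenthal proved $L^p$ estimates, Hölder estimates and compactness for the Andersson–Samuelsson Koppelman operators on cones over smooth projective complete intersections of low degree. We give a short, self-contained proof of their theorem, for the full range of degrees and exponents. All assertions about the homotopy operator follow from one pointwise inequality. The only singular integral that has to be estimated is $\int|\zeta-z|^{-s}\,dV(\zeta)$, with $s$ smaller than the real dimension.

## 1. Introduction

Let $f_1,\dots,f_\nu$ be homogeneous polynomials on $\mathbb C^N$ of degrees $d_1,\dots,d_\nu$, and let $X$ be their common zero set. Assume that $df_1\wedge\dots\wedge df_\nu\neq0$ on $X\setminus\{0\}$ and that $n=N-\nu\ge1$. Thus $X$ is the $n$-dimensional affine cone over a smooth projective complete intersection. Put
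$$d=d_1+\dots+d_\nu,\qquad m=d-\nu .$$
Let $\Omega\Subset\Omega'\Subset\mathbb C^N$ be strictly pseudoconvex domains, and let $D=X\cap\Omega$ and $D'=X\cap\Omega'$.

The spaces $L^p_{0,q}$ are defined by the induced metric and its volume form $dV$ on $X\setminus\{0\}$. Hölder and Lipschitz norms refer to Euclidean distance. The space $C^\alpha_{0,q}(\overline D)$ consists of the forms $\sum a_I\,d\bar z_I$ with $a_I\in C^\alpha(\overline D)$, with the quotient topology.

Let $\mathcal K$ and $\mathcal P$ be the Koppelman operators of Andersson and Samuelsson [AS], in the form used in [LR2]. We recall them in Section 2.

**Theorem** ([LR2, Theorem 1.1]). *Suppose that $d\le 2n+\nu-1$, that is, $m\le 2n-1$. Let $1\le q\le n$. The following operators are bounded and compact:*

*(i) $\mathcal K:L^p_{0,q}(D')\to L^p_{0,q-1}(D)$, for $\dfrac{2n}{2n-m}<p\le\infty$;*

*(ii) $\mathcal K:L^\infty_{0,q}(D')\to C^\alpha_{0,q-1}(\overline D)$, for $0\le\alpha<1$;*

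*(iii) $\mathcal P:L^1_{0,0}(D')\to C^{0,1}(\overline D)$.*

### Previous proofs

The kernel of $\mathcal K$ has two poles, at $\zeta=z$ and at $\zeta=0$. The usual theory of fractional integrals, as in [GG], therefore does not apply directly.

For the $A_1$-singularity, $L^p$ and $C^0$ estimates were proved in [LR1] by passing to a branched covering. The only proof of the general theorem that I know is the one in [LR2]. It first compares radial integrals on $X$ with those on $\mathbb C^n$, using Lelong's volume bounds (Lemma 2.1 there). It then estimates integrals over annuli, integrals with two poles, and integrals over off-centre balls (Lemmas 2.2, 2.5 and 2.7), partly by reference to the appendix of [LR1]. Three separate arguments follow:

- a Young-type inequality for $L^p$-boundedness (Theorem 4.1);
- a truncation of the kernel for compactness (Lemma 4.2);
- a decomposition into four regions for Hölder continuity (Theorem 4.3).

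The later paper [ALRSW] treats canonical surface singularities by splitting the kernel into two parts. It overlaps with the theorem only for $A_1$, and it relies on the integral estimates of [LR2].

### What is new

The theorem is due to Lärkäng and Ruppenthal; the contribution here is the proof. For each scalar component $T$ of $\mathcal K$ and each admissible $p$, we show that for all $\beta<1$ close to $1$,
$$|Tu(z)|\lesssim G(z),\qquad |Tu(z)-Tu(w)|\lesssim|z-w|^\beta\big(G(z)+G(w)\big),$$
where $G$ is an explicit function with $\|G\|_p\lesssim\|u\|_p$. This one statement replaces the three arguments above. For $p<\infty$ it is also a regularity statement stronger than (i).

The key step is the one-line inequality (6), which turns the product of the two poles into a sum. It makes two-pole integrals, logarithmic borderline cases and kernel truncation unnecessary. The proof uses no estimate from the papers above and no volume theory for analytic sets. Section 4 gives two by-products: a stronger form of (ii), and a short proof of the $L^p$ homotopy formula of [LR2].

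Several ingredients are known. The homogeneity observations in Section 2 are from [LR2, §6.1]. The combination of Hölder's inequality and Fubini's theorem is the usual Schur argument, also used in [LR2]. The dyadic sum in Lemma 1 and the near/far alternative in Lemma 2 are standard; see [GG]. Pointwise inequalities of the above shape go back to Hajłasz [H], and they are known to yield compactness [K, BK]. Everything needed for the theorem is proved below.

Throughout, $1/p+1/p'=1$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the fixed data and the exponents.

## 2. The operators

### Definition

Write $\eta=\zeta-z$. The kernels in [LR2, §6.1] are built from four forms. Constant factors and signs are normalized as in [AS] and play no role in the estimates.

1. The *structure form* $\omega$ is a constant times the pullback to $X\setminus\{0\}$ of
$$\frac{\sum_I\overline{\Delta_I(\zeta)}\,\widehat{d\zeta_I}}{\sum_I|\Delta_I(\zeta)|^2}.$$
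Here the $\Delta_I$ are the $\nu\times\nu$ minors of $\partial f/\partial\zeta$, and $\widehat{d\zeta_I}$ is the $(n,0)$-monomial complementary to $d\zeta_I$.

2. The *Hefer form* is $h=h_1\wedge\dots\wedge h_\nu$, where $h_i=\sum_jh_i^j\,d\eta_j$ and $2\pi \mathrm i\sum_jh_i^j\eta_j=f_i(\zeta)-f_i(z)$. As in [LR2], the $h_i^j$ are homogeneous polynomials in $(\zeta,z)$ of degree $d_i-1$.

3. The *weight* is
$$g=\chi-\bar\partial\chi\wedge\sum_{\ell\ge1}\sigma\wedge(\bar\partial\sigma)^{\ell-1}.$$
Here $\chi(\zeta)\in C_c^\infty(\Omega')$ equals $1$ near $\overline\Omega$. The form $\sigma=\sum\sigma_j\,d\eta_j$ is smooth near $\operatorname{supp}\bar\partial\chi\times\overline\Omega$, holomorphic in $z$, and satisfies $2\pi \mathrm i\sum\sigma_j\eta_j=1$.

4. The *Bochner–Martinelli form* is $B=\sum_{\ell\ge1}B_\ell$, where
$$B_\ell=\frac{\big(\sum\bar\eta_j\,d\eta_j\big)\wedge\big(\sum d\bar\eta_j\wedge d\eta_j\big)^{\ell-1}}{(2\pi \mathrm i)^\ell\,|\eta|^{2\ell}}.$$

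Let a subscript $n$ denote the part of degree $n$ in the $d\eta_j$. Define $\tilde K$ and $\tilde P$ by
$$\tilde K\wedge d\eta_1\wedge\dots\wedge d\eta_N=h\wedge(g\wedge B)_n,\qquad \tilde P\wedge d\eta_1\wedge\dots\wedge d\eta_N=h\wedge g_n .$$
Then, integrating in $\zeta$,
$$\mathcal K\varphi(z)=\int_{D'}\omega\wedge\tilde K\wedge\varphi,\qquad \mathcal P\varphi(z)=\int_{D'}\omega\wedge\tilde P\wedge\varphi .$$

For $\mathcal P$, the cutoff is understood to satisfy $0\notin\operatorname{supp}\bar\partial\chi$. In [LR2, §6.1] this is ensured by assuming $0\in D$. In general it can be arranged by making $\chi$ constant near $0$. Parts (i) and (ii) do not use it.

Fix a closed ball $U\supset\Omega'$. Only the values for $z\in\overline\Omega$ matter, so we may multiply $g$ by a cutoff in $z$ and assume that its coefficients are smooth on $\mathbb C^N\times\mathbb C^N$.

### Reduction to a scalar kernel

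The minors $\Delta_I$ are homogeneous of degree $m$ and have no common zero on the compact set $X\cap\{|\zeta|=1\}$. Hence $|\omega|\lesssim|\zeta|^{-m}$.

The coefficients of $h$ are homogeneous polynomials of degree $m$. Only the $B_\ell$ with $\ell\le n$ enter $\tilde K$, and for these $|\eta|^{-2\ell}$ is a smooth multiple of $|\eta|^{-2n}$. So $\tilde K$ is a finite sum of terms
$$H(\zeta,z)\,v(\zeta,z)\,\frac{\bar\eta_j}{|\eta|^{2n}}\;d\bar\zeta_J\wedge d\bar z_I,\qquad |I|+|J|=n-1,$$
where $H$ is a homogeneous polynomial of degree $m$ and $v$ is smooth.

Only the terms with $|J|=n-q$ act on a $(0,q)$-form $\varphi$. For such a term, define a function $u$ on $D'\setminus\{0\}$ by
$$u\,dV=|\zeta|^m\,\omega\wedge d\bar\zeta_J\wedge\varphi .$$
It depends linearly on $\varphi$, and $|u|\lesssim|\varphi|$. Thus $\mathcal K\varphi$ is a finite sum of forms $\pm(Tu)\,d\bar z_I$, where
$$Tu(z)=\int_{D'}k(\zeta,z)\,u(\zeta)\,dV(\zeta),\qquad k(\zeta,z)=\frac{H(\zeta,z)}{|\zeta|^m}\,v(\zeta,z)\,\frac{\bar\eta_j}{|\eta|^{2n}}. \tag{1}$$
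The forms $d\bar z_I$ are bounded on $X$, so it suffices to prove (i) and (ii) for $T$.

## 3. Proof of the theorem

**Lemma 1.** *If $0<s<2n$, then $\displaystyle\sup_{z\in X}\int_{D'}|\zeta-z|^{-s}\,dV(\zeta)<\infty$.*

*Proof.* Let $V(z,r)$ be the volume of $X\cap\{|\zeta-z|\le r\}$. We claim that
$$V(z,r)\lesssim r^{2n}\qquad(z\in X,\ r>0). \tag{2}$$
Dilation by $t>0$ preserves $X$ and multiplies volume by $t^{2n}$. The shell $X\cap\{\frac12\le|\zeta|\le1\}$ is a compact subset of a manifold, so it has finite volume. Summing over its dyadic dilates gives (2) for $z=0$.

For $z\ne0$, dilate so that $|z|=1$. Since $X$ is a submanifold near the compact set $X\cap\{|z|=1\}$, (2) holds uniformly for $r$ at most some $r_0>0$. For $r>r_0$ we have $V(z,r)\le V(0,1+r)\lesssim r^{2n}$. This proves (2).

The integral is therefore at most
$$\operatorname{vol}(D')+\sum_{j\ge0}2^{(j+1)s}\,V(z,2^{-j})\lesssim1+\sum_{j\ge0}2^{-j(2n-s)}<\infty.\qquad\square$$

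For $0<\beta<1$, put
$$s=2n-1+\beta,\qquad M(\zeta,z)=\Big(1+\frac{|\zeta-z|}{|\zeta|}\Big)^m\frac1{|\zeta-z|^{s}} .$$

**Lemma 2.** *For $\zeta,z,w\in U$ with $\zeta\notin\{0,z,w\}$,*
$$|k(\zeta,z)|\lesssim M(\zeta,z),\qquad |k(\zeta,z)-k(\zeta,w)|\lesssim|z-w|^\beta\big(M(\zeta,z)+M(\zeta,w)\big). \tag{3}$$

*Proof.* Up to constants, the factors $H$, $v$ and $\bar\eta_j|\eta|^{-2n}$ in (1) are bounded by $(|\zeta|+|\eta|)^m$, $1$ and $|\eta|^{1-2n}$. Their $z$-gradients are bounded by $(|\zeta|+|\eta|)^{m-1}$, $1$ and $|\eta|^{-2n}$. Since $|\eta|\lesssim1$, differentiation costs at most a factor $C/|\eta|$ in each case. Hence
$$|k|\lesssim|\eta|^\beta M,\qquad |\nabla_zk|\lesssim|\eta|^{\beta-1}M. \tag{4}$$
This gives the first inequality in (3).

Let $\delta=|z-w|$. If $|\zeta-z|\le2\delta$, then $|\zeta-w|\le3\delta$. The second inequality then follows from the first bound in (4), applied at $z$ and at $w$.

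If $|\zeta-z|>2\delta$, then $\frac12|\zeta-z|\le|\zeta-y|\le\frac32|\zeta-z|$ for all $y$ on the segment $[z,w]\subset U$. The mean value inequality and (4) give
$$|k(\zeta,z)-k(\zeta,w)|\lesssim\delta\,|\zeta-z|^{\beta-1}M(\zeta,z)\le\delta^\beta M(\zeta,z).\qquad\square$$

**Proposition 3.** *Let $1<p\le\infty$, and suppose that $mp'\le s$. For $u\in L^p(D')$ and $z\in\overline D$, put*
$$G(z)=\big\|\,|\cdot-z|^{-s/p}\,u\,\big\|_{L^p(D')},$$
*so that $G\equiv\|u\|_\infty$ if $p=\infty$. Then $\|G\|_{L^p(D)}\lesssim\|u\|_{L^p(D')}$. At points $z,w\in\overline D$ where $G$ is finite, the integral (1) converges absolutely, and*
$$|Tu(z)|\lesssim G(z),\qquad |Tu(z)-Tu(w)|\lesssim|z-w|^\beta\big(G(z)+G(w)\big). \tag{5}$$

*Proof.* The bound on $G$ is trivial for $p=\infty$. For $p<\infty$, Fubini's theorem and Lemma 1 give
$$\int_DG^p\,dV=\int_{D'}|u(\zeta)|^p\int_D\frac{dV(z)}{|\zeta-z|^s}\,dV(\zeta)\lesssim\|u\|_p^p .$$

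Since $m\le s/p'$,
$$M(\zeta,z)\le\Big(1+\frac{|\zeta-z|}{|\zeta|}\Big)^{s/p'}\frac1{|\zeta-z|^s}=\Big(\frac1{|\zeta-z|}+\frac1{|\zeta|}\Big)^{s/p'}\cdot\frac1{|\zeta-z|^{s/p}} . \tag{6}$$
The $p'$-th power of the first factor on the right is at most $2^s\big(|\zeta-z|^{-s}+|\zeta|^{-s}\big)$. By Lemma 1, applied at $z$ and at $0$, this factor is bounded in $L^{p'}(D')$ uniformly in $z$. Hölder's inequality therefore gives
$$\int_{D'}M(\zeta,z)\,|u(\zeta)|\,dV(\zeta)\lesssim G(z).$$
To obtain (5), multiply (3) by $|u(\zeta)|$ and integrate. $\square$

**Proof of (i).** The assumption on $p$ says that $p>1$ and $mp'<2n$. Choose $\beta<1$ so close to $1$ that $mp'\le s$. By Proposition 3, $T:L^p(D')\to L^p(D)$ is bounded.

Given $\varepsilon>0$, partition $D$, up to a null set, into finitely many Borel sets of positive measure and diameter at most $\varepsilon$. Let $E$ replace a function by its mean on each piece. Then $E$ has finite rank, and has norm at most $1$ on $L^p(D)$. Averaging the second inequality of (5) over $w$ in the piece containing $z$ gives
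$$|Tu-ETu|\lesssim\varepsilon^\beta(G+EG)\quad\text{almost everywhere.}$$
Hence $\|T-ET\|_{L^p\to L^p}\lesssim\varepsilon^\beta$. So $T$ is a norm limit of finite-rank operators, and is compact. $\square$

**Proof of (ii).** Take $p=\infty$ and any $\beta\in(\alpha,1)$. Then $mp'=m\le2n-1<s$, and (5) says that $T:L^\infty(D')\to C^\beta(\overline D)$ is bounded. The inclusion $C^\beta(\overline D)\subset C^\alpha(\overline D)$ is compact, by the Arzelà–Ascoli theorem and the inequality $[a]_\alpha\le[a]_\beta^{\alpha/\beta}(2\|a\|_\infty)^{1-\alpha/\beta}$ for Hölder seminorms. $\square$

**Proof of (iii).** This part is elementary, as in [LR2]. The form $\tilde P$ is smooth and vanishes unless $\zeta\in\operatorname{supp}\bar\partial\chi$. This compact set avoids $0$, so $\omega$ is bounded there. Differentiating under the integral sign gives $\|\mathcal P\varphi\|_{C^2(U)}\lesssim\|\varphi\|_{L^1(D')}$. By Arzelà–Ascoli, $\mathcal P$ is compact into $C^1(U)$. Since $U$ is convex, restriction maps $C^1(U)$ boundedly into $C^{0,1}(\overline D)$. $\square$

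This completes the proof of the theorem.

## 4. Two by-products

Part (ii) extends to finite exponents.

**Corollary 4.** *If $m\le2n-1$, $2n<p\le\infty$ and $0\le\alpha<1-2n/p$, then $\mathcal K:L^p_{0,q}(D')\to C^\alpha_{0,q-1}(\overline D)$ is compact.*

*Proof.* Take $\alpha<\beta<1-2n/p$. Then $m<s$ and $sp'<2n$. Hence $M\le\big(|\zeta-z|^{-1}+|\zeta|^{-1}\big)^s$, which by Lemma 1 is bounded in $L^{p'}(D')$ uniformly in $z\in\overline D$. By (3) and Hölder's inequality, $T:L^p(D')\to C^\beta(\overline D)$ is bounded. Conclude as in (ii). $\square$

In [LR2], the $L^p$ homotopy formula requires doubly logarithmic cutoffs and two further integral estimates (Lemma 2.6 and Theorem 4.4 there). Ordinary cutoffs suffice, even at the endpoint, if the error term is measured in $L^1$.

Like [LR2], we start from the Koppelman formula of [AS]: for smooth $(0,q)$-forms $\varphi$ on $D'$, as currents on $D$,
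$$\varphi=\bar\partial\mathcal K\varphi+\mathcal K\bar\partial\varphi\quad(q\ge1),\qquad \varphi=\mathcal P\varphi+\mathcal K\bar\partial\varphi\quad(q=0). \tag{7}$$

**Corollary 5** ([LR2, Theorem 1.3]). *Let $m\le2n-2$ and $\frac{2n}{2n-m-1}\le p\le\infty$. Then (7) holds for every $\varphi\in L^p_{0,q}(D')$, $0\le q\le n$, whose distributional $\bar\partial\varphi$ lies in $L^p$.*

*Proof.* Since $D'$ has finite volume, we may assume $p<\infty$. We may also assume that $\varphi$ has compact support in $D'$, because multiplying it by a cutoff equal to $1$ near $\operatorname{supp}\chi$ changes no term of (7).

Suppose first that $\varphi$ vanishes near $0$. A partition of unity and convolution in holomorphic charts give smooth forms $\varphi_j$, compactly supported in $D'\setminus\{0\}$, with $\varphi_j\to\varphi$ and $\bar\partial\varphi_j\to\bar\partial\varphi$ in $L^p$. By the theorem, (7) passes to the limit.

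In general, fix a smooth $\theta:\mathbb C^N\to[0,1]$ that is $0$ for $|\zeta|\le\frac12$ and $1$ for $|\zeta|\ge1$. Put $\theta_\varepsilon(\zeta)=\theta(\zeta/\varepsilon)$, and apply (7) to $\theta_\varepsilon\varphi$. As $\varepsilon\to0$, we have $\theta_\varepsilon\varphi\to\varphi$ and $\theta_\varepsilon\bar\partial\varphi\to\bar\partial\varphi$ in $L^p$. So it remains to show that $\mathcal K(\bar\partial\theta_\varepsilon\wedge\varphi)\to0$ as currents.

By (1), $|k|\lesssim|\zeta|^{-m}|\zeta-z|^{1-2n}$. Integrating first in $z$ by Lemma 1, and then using Hölder's inequality and (2), we get
$$\|\mathcal K(\bar\partial\theta_\varepsilon\wedge\varphi)\|_{L^1(D)}\lesssim\varepsilon^{-m-1}\int_{D'\cap\{|\zeta|\le\varepsilon\}}|\varphi|\,dV\lesssim\varepsilon^{2n/p'-m-1}\,\|\varphi\|_{L^p(D'\cap\{|\zeta|\le\varepsilon\})} .$$
The exponent of $\varepsilon$ is nonnegative by the assumption on $p$. The last norm tends to $0$ because $p<\infty$. $\square$

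For $m=2n-1$, the lower bound on $p$ in [LR2, Theorem 1.3] reads $2n/0$. It cannot be read as allowing $p=\infty$. Indeed, let $X=\{\zeta_1\zeta_2=0\}\subset\mathbb C^2$ and $0\in\Omega$. The indicator function $\varphi$ of one of the two lines is bounded and $\bar\partial$-closed as a current. It has no continuous representative, so $\varphi\ne\mathcal P\varphi$.
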